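\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Ch}{Ch}

\title{Linear Degree Growth and First Integrals of Quad-Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gubbiotti and Scimiterna explained the linear degree growth of the non-autonomous Hietarinta equation by reducing it to an elementary Darboux integrable equation. We prove general theorems relating the two properties. An autonomous multi-affine quad-equation with a first integral, of any order and in either direction, has linear growth. So does a periodic equation with a full set of periodic first integrals in both directions. Conversely, an autonomous equation with linear growth has a first integral, provided one of its edges carries no base pair. This condition holds for every equation outside the class $H^6$. We also extend the M\"obius reduction of the non-autonomous Hietarinta equation to all quad-equations with first order integrals in both directions.
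\end{abstract}

\section{Introduction}

The algebraic entropy test sorts lattice equations by the growth of the degrees of their iterates \cite{BV,HV,TGR,V}. One of its working rules is that linear growth signals linearizability. The rule is supported by many examples, and the purpose of this paper is to prove it for a large class of equations.

We consider quad-equations
\begin{equation}\label{eq:Q}
Q_{n,m}(u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1})=0,
\end{equation}
where each $Q_{n,m}$ is an irreducible complex polynomial of degree one in each variable, and the field takes values in $\PP^1$. The equation is \emph{autonomous} if $Q_{n,m}$ does not depend on $(n,m)$, and \emph{periodic} if it is periodic in both indices. A \emph{first integral in the $n$ direction} is a non-constant rational expression $W_m(u_{a,m},\dots,u_{b,m})$ whose value on solutions does not depend on $m$. Explicit dependence on $m$ is allowed, also for autonomous equations. Integrals in the $m$ direction are defined symmetrically. A first integral is a substitution leading to the linear equation $W_{m+1}=W_m$, and equations with integrals in both directions are called Darboux integrable \cite{AS}.

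Gubbiotti and Scimiterna \cite{GS} studied a two-periodic embedding of the Hietarinta equation \cite{H}. They computed its degrees $1,3,5,7,\dots$ and found first order integrals in both directions. Their main result accounts for these facts: a non-autonomous M\"obius transformation turns the equation into
\begin{equation}\label{eq:v}
v_{n,m}v_{n+1,m+1}+v_{n+1,m}v_{n,m+1}=0.
\end{equation}
Linear growth and Darboux integrability were also found together, case by case, for the trapezoidal $H^4$ and the $H^6$ equations of Boll's classification \cite{B,GSL,GSY}. Tran and Roberts \cite{TR} derived linear growth for the discrete Liouville equation and some other examples from conjectured recurrences for the common factors. Mase \cite{M} gave a rigorous method for finding the degrees of a given equation from its singularity patterns. On the other hand, Startsev \cite{S2} proved that the generic autonomous Hietarinta equation, which is linearizable \cite{RJGT}, is not Darboux integrable. We know of no general theorem that deduces either of the two properties from the other. One difficulty is that the minimal order of the integrals can be arbitrarily high \cite{GY}.

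Our first result is that first integrals force linear growth. The degrees are defined in Section~\ref{sec:entropy}.

\begin{Theorem}\label{thm:A}
Suppose that one of the following conditions holds.
\begin{itemize}
\item[\rm(a)] Equation \eqref{eq:Q} is autonomous and has a first integral in at least one direction.
\item[\rm(b)] Equation \eqref{eq:Q} is periodic. It has algebraically independent first integrals
\[
W_{n,m}(u_{n-p,m},\dots,u_{n,m}),\qquad n\in\Z,
\]
whose coefficients are periodic in $n$ and $m$, and a family of the same kind in the $m$ direction.
\end{itemize}
Then the degree of any iterate in any single initial value on the regular staircase is bounded by a constant. In particular, the growth is linear in all four principal directions.
\end{Theorem}

The converse needs a hypothesis. A \emph{base pair} of an edge of the cell is a pair of values in $\PP^1$, placed at the ends of the edge, for which $Q$ vanishes identically in the other two variables. We call an edge \emph{free} if it has no base pair. Our main result is the following.

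\begin{Theorem}\label{thm:B}
An autonomous quad-equation with at least one free edge has linear growth in the four principal directions if and only if it has a first integral in at least one direction.
\end{Theorem}

To see what this covers, recall that the biquadratic $h_{ij}$ of two vertices is the determinant of $Q$ as a bilinear form in the remaining two variables \cite{ABS,B}. It is degenerate if it has a linear factor in one variable, and $Q$ is of type $H^6$ if all six biquadratics are degenerate. A base pair on the edge $ij$ makes $h_{ik}$, $h_{il}$, $h_{jk}$ and $h_{jl}$ degenerate. Base pairs on two adjacent edges therefore force type $H^6$. Hence Theorem~\ref{thm:B} applies to \emph{every} autonomous equation of type $Q$ or $H^4$, with no assumption of symmetry or consistency around the cube. It also applies to some $H^6$ cells, such as $z_1=z_2z_3+z_2z_4+z_3z_4$, with an arbitrary M\"obius change at each vertex.

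Finally, the reduction found in \cite{GS} is a special case of a statement that needs no periodicity.

\begin{Theorem}\label{thm:C}
Suppose that \eqref{eq:Q} has a first integral in $u_{n,m},u_{n+1,m}$ for each $n$, and one in $u_{n,m},u_{n,m+1}$ for each $m$. Then a non-autonomous M\"obius transformation brings it either to \eqref{eq:v} or to the discrete wave equation.
\end{Theorem}

Section~\ref{sec:entropy} contains the definitions and two lemmas on degrees. Theorem~\ref{thm:C} is proved in Section~\ref{sec:point} and Theorem~\ref{thm:A} in Section~\ref{sec:darboux}. In Section~\ref{sec:symm} we show that a counterexample to Theorem~\ref{thm:B} would have an infinite commuting family of symmetries. In Section~\ref{sec:adjoint} we show that such a family is incompatible with a free edge. Section~\ref{sec:concl} describes what remains open.

\section{Algebraic entropy}\label{sec:entropy}

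Let $\F$ be the field generated over $\C$ by the values of the generic solution. It is freely generated by the values on a staircase. It is also freely generated by one row together with one value from every other row, and likewise for columns. The field of a set of vertices is the subfield generated by the values there.

We write $x_n=u_{n,0}$, $y_m=u_{0,m}$, and $Q=Q(x,x',y,y')$ on a single cell, with $x,x'$ on the bottom edge. The equation says that $y'$ is the image of $y$ under an invertible matrix $L(x,x')$ with bilinear entries. Composing these maps expresses $u_{N,1},\dots,u_{N,M}$ as rational functions of $y_1,\dots,y_M$ with coefficients in $\C(x_0,\dots,x_N)$. We call this map the \emph{transport} of height $M$ and length $N$. Its degree always means the degree in $y_1,\dots,y_M$.

A \emph{curve} is an embedding of $\F$, or of the field of a region, into a function field in one variable over an algebraically closed field of constants. The height $\hgt(f)$ along the curve is the number of poles of $f$, counted with multiplicity. On passing to a finite extension we divide by its degree, so that heights do not change. We use the following standard estimate. If $P$ is a polynomial of degree at most $D$ with constant coefficients, then
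\begin{equation}\label{eq:height}
P(g_1,\dots,g_r,f)=0,\quad P(g_1,\dots,g_r,\cdot)\not\equiv0
\quad\Longrightarrow\quad \hgt(f)\le D\sum_i\hgt(g_i).
\end{equation}

Along the \emph{corner curve} at $(0,0)$ the value $t=u_{0,0}$ varies, while $x_n$ for $n\ge1$ and $u_{n,m}$ for $n\le0$, $m\ge1$ are constant. We put $d_{n,m}=\deg_t u_{n,m}$ for $n,m\ge1$, so that $d_{n,1}=d_{1,m}=1$. These are individual degrees in the sense of \cite{HMW,M}. Other corners and directions are treated in the same way.

Now prescribe the initial values on the regular staircase $n+m\in\{0,1\}$, each as its own generic M\"obius function of one parameter. Let $d_k$ be the largest degree on the line $n+m=k+1$. \emph{Linear growth} means $d_k=O(k)$. This count is invariant under non-autonomous M\"obius transformations, and it bounds from above the count made with a common denominator \cite{V}.

The degree of an iterate is the sum of its degrees in the $2k+1$ initial values on which it depends. Varying the value at a lower vertex $w$ of the staircase gives, above the staircase, the corner curve at $w$. Varying it at an upper vertex $w$ gives the corner curve at $w-(1,1)$. Thus bounded corner degrees imply linear growth, and for autonomous equations
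\begin{equation}\label{eq:dk}
d_k=\sum_{n+m\in\{k+1,\,k+2\}}d_{n,m}.
\end{equation}

The first lemma shows that a single curve controls the whole transport.

\begin{Lemma}\label{lem:interp}
Let the equation be autonomous and let $\NN$ be a set of positive integers. Suppose that along some curve the $x_n$, $n\ge0$, are constant, $y_1$ is not constant, and $\sup_{N\in\NN}\hgt(u_{N,M})<\infty$ for each $M$. Then, for each $M$, the transports of height $M$ and length $N\in\NN$ have bounded degree.
\end{Lemma}

\begin{proof}
The case $M=1$ is clear. By induction and autonomy, $u_{N,M}=P/\tilde P$, where $P$ and $\tilde P$ are coprime polynomials in $y_2,\dots,y_M$ of bounded degree, with coefficients in $\C(x_0,\dots,x_N,y_1)$. Let $I$ bound the number of these coefficients.

Take $I$ copies of the curve which share the $x_n$ and $y_1$, and whose fields of constants are independent over $\C(x_0,x_1,\dots)$. Their compositum is a function field in one variable. The points $y^{(i)}=(y^{(i)}_2,\dots,y^{(i)}_M)$ of the copies are independent and generic. Hence the linear equations
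\[
P\big(y^{(i)}\big)=u^{(i)}_{N,M}\,\tilde P\big(y^{(i)}\big),\qquad i=1,\dots,I,
\]
determine $(P,\tilde P)$ up to a common factor among pairs of no higher degree. The entries of this system have bounded height. By Cramer's rule the ratios of the coefficients have bounded height too, that is, bounded degree in $y_1$.
\end{proof}

A free edge makes the degrees monotone, and it makes the corner curve rigid once they stop growing. Let $X=\partial/\partial t$ along the corner curve, and put $\ell_{n,m}=d_{n,m}+d_{n+1,m}$.

\begin{Lemma}\label{lem:rigid}
Let the equation be autonomous with free bottom edge, and let $n,m\ge1$. Then $\ell_{n,m+1}\ge\ell_{n,m}$. If equality holds, all $X^ju_{n,m+1}$ and $X^ju_{n+1,m+1}$, $j\ge0$, are algebraic over the field generated by
\begin{equation}\label{eq:gens}
t,\qquad u_{n,m+1},\qquad X^ju_{n,m},\qquad X^ju_{n+1,m}\qquad(j\ge0).
\end{equation}
\end{Lemma}

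\begin{proof}
Replace $t$ by a new variable $\tau\in\PP^1$ and use homogeneous coordinates. Call a matrix of binary forms primitive if it vanishes at no point. Since the bottom edge is free, $L=L(u_{n,m}(\tau),u_{n+1,m}(\tau))$ is primitive of degree $\ell_{n,m}$. Write
\[
u_{n,m+1}(\tau)=A(\tau)\cdot y_{m+1},\qquad u_{n+1,m+1}(\tau)=B(\tau)\cdot y_{m+1},
\]
with $A$, $B$ primitive and independent of $y_{m+1}$. As $y_{m+1}$ is generic, their degrees are $d_{n,m+1}$ and $d_{n+1,m+1}$. The matrix $B\adj A$ is proportional to the primitive matrix $L$. So $B\adj A=\sigma L$ for a form $\sigma$ of degree $\ell_{n,m+1}-\ell_{n,m}$, which proves the inequality.

In the case of equality we may take $L=B\adj A$. We claim that $L$ has only finitely many such factorizations, up to constant matrices and scalars. The form $\det A$ divides $\det L$, so there are finitely many choices for it. At each point the images of $\adj A$ and $\adj B$ together span the plane. Otherwise $A$ and $B$ would have the same one-dimensional kernel there, and $L$ would vanish. Over each local ring $\mathcal O$ of $\PP^1$ we therefore have
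\[
A\,\mathcal O^2=A(\adj B)\mathcal O^2+A(\adj A)\mathcal O^2=(\adj L)\mathcal O^2+(\det A)\mathcal O^2 .
\]
If $A$ and $\tilde A$ come from two factorizations and have the same determinant, then $A^{-1}\tilde A$ is regular on $\PP^1$, hence constant. This proves the claim.

The coefficients of $L$ can be taken in the field generated by \eqref{eq:gens}. By the claim, $u_{n,m+1}(\tau)=A(\tau)A(t)^{-1}\cdot u_{n,m+1}$ has finitely many conjugates over that field. The same holds for its image $u_{n+1,m+1}(\tau)$ under $L$. It remains to take Taylor coefficients at $\tau=t$.
\end{proof}

\section{Point transformations}\label{sec:point}

In this section we prove Theorem~\ref{thm:C}. For related results on autonomous first order integrals, see \cite{S1}.

On each cell the graph of $L(x,x')$ lies in a level set of a function of $(y,y')$. So the image of $L$ in the projective space of matrices is a curve. This curve is a line, because $L$ is linear and projectively non-constant in $x'$. Applying the same argument in the other direction, we get
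\begin{equation}\label{eq:rank2}
Q=\sum_{i=1}^2B_i(x,x')A_i(y,y')=\sum_{i=1}^2C_i(x,y)D_i(x',y'),
\end{equation}
with bilinear factors. Thus every edge carries a pencil of bilinear forms without fixed component. Its members are level curves of the integral, so the two cells adjacent to the edge give the same pencil.

Every such pencil has a reducible member. Moving it to infinity, we reduce the pencil to $xx'=\mathrm{const}$ or to $x+x'=\mathrm{const}$. In both cases the reducible members consist of lines through base points. For a vertex $w$ of an edge $e$, let $\Sigma_{w,e}$ be the set of $w$-coordinates of the base points. It has two elements in the first case and one in the second.

By the first formula in \eqref{eq:rank2}, the biquadratic of the left edge is $\xi(x)\tilde\xi(y)$. Here $\xi$ is the resultant of $B_1$ and $B_2$ with respect to $x'$, so its roots form $\Sigma_{x,\mathrm{bottom}}$. By the second formula, the same biquadratic is a quadratic form in $C_1,C_2$, hence a product of two members of the left pencil. Therefore $\Sigma_{x,\mathrm{bottom}}\subset\Sigma_{x,\mathrm{left}}$, and by symmetry these sets are equal. It follows that $\Sigma_{w,e}=\Sigma_w$ depends only on the vertex, and that its size is the same on the whole lattice.

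Move all the sets $\Sigma_w$ to $\{\infty\}$, or all to $\{0,\infty\}$, and put $z=u$ or $z=\log u$ respectively. On each cell the ratios of the derivatives $\partial Q/\partial z_w$ are now constant, so the equation reads $\sum c_wz_w=\mathrm{const}$. For adjacent vertices the ratio $c_{w'}/c_w$ depends only on the edge, and in the logarithmic case it equals $\pm1$.

The product of the numbers $-c_{w'}/c_w$ around a cell is $1$. Hence $-c_{w'}/c_w=s_{w'}/s_w$ for some constants $s_w$, which we take to be $\pm1$ in the logarithmic case. The variables $s_wz_w$ satisfy the discrete wave equation with a right-hand side depending only on $(n,m)$. By adding constants to them we can make this right-hand side $0$ in the first case and $\pi\mathrm i$ in the second. All these changes are M\"obius transformations of $u$, and the second case gives \eqref{eq:v}. \qed

\section{Darboux integrability}\label{sec:darboux}

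We first show that first integrals are the only source of relations between distant rows. Fix an interval $[a,b]$ and put
\[
\R_m=\C(u_{a,m},\dots,u_{b,m}),\qquad \I=\bigcap_m\R_m,\qquad r(m,m')=\trdeg(\R_m\R_{m'}/\R_m).
\]
The first integrals on $[a,b]$ are the non-constant elements of $\I$.

\begin{Lemma}\label{lem:indep}
For a periodic equation, $r(m,m')$ does not decrease when the interval between $m$ and $m'$ is enlarged. If $|m-m'|$ is large enough, then $r(m,m')=\trdeg(\R_{m'}/\I)$.
\end{Lemma}

\begin{proof}
The function $r$ is symmetric. Given one row, the rows above it are independent of those below it. So for $m<m'<m''$
\[
r(m,m'')\ge\trdeg(\R_m\R_{m'}\R_{m''}/\R_m\R_{m'})=r(m',m''),
\]
and similarly $r(m,m'')\ge r(m,m')$. By periodicity, $r$ takes its maximal value $r_0$ whenever the distance is at least some $M$.

The field of the strip $a\le n\le b$ is purely transcendental over each $\R_m$. Hence the fields $\I_m=\bigcap_{j\le m}\R_j$ are relatively algebraically closed in it. They decrease with $m$, and their transcendence degree is periodic in $m$. So they all equal $\I$.

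Let $m<m'\le m''-M$. The locus of row $m''$ over $\R_{m'}$ is also its locus over $\R_m\R_{m'}$, so it is contained in its locus over $\R_m$. Both loci are geometrically irreducible of dimension $r_0$, so they coincide. The field of definition of this variety thus lies in $\I_{m''-M}=\I$, which gives $\trdeg(\R_{m''}/\I)\le r_0$. The reverse inequality is clear.
\end{proof}

\begin{Remark}
An analytic first integral also makes distant rows dependent. By the lemma, its existence implies that of a rational one.
\end{Remark}

\begin{Corollary}\label{cor:far}
Let a periodic equation have no first integral in either direction, and let $R$ be a rectangle. Then the fields of $R$ and $R+(a,b)$, where $a,b\ge0$, are algebraically independent when $a+b$ is large.
\end{Corollary}

\begin{proof}
If both $a$ and $b$ exceed the size of $R$, the two fields are generated by disjoint parts of one staircase. Otherwise the rectangles lie in a strip of bounded width, say a horizontal one. The two columns of the strip that contain their facing sides are independent by Lemma~\ref{lem:indep}. The remaining generators, one in each further column, are free over these.
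\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The hypotheses are invariant under reflections, and there are finitely many corners up to periodicity. So it suffices to bound $d_{n,m}$. We use two properties.
\begin{itemize}
\item[(I)] There are functions $W_{n,m}(u_{n-p,m},\dots,u_{n,m})$ with periodic coefficients, algebraically independent for fixed $m$, such that the field $\C(W_{n,m})$ does not depend on $m$.
\item[(T)] Transports of any fixed height, from any base point, have degree bounded independently of the length.
\end{itemize}

\emph{Step 1: property {\rm(I)}.} In case (b) this is assumed. In case (a) we may suppose that the integral is in the $n$ direction. Let $[-p,0]$ be a shortest interval carrying one. By Lemma~\ref{lem:indep} distant rows are independent on $[-p,-1]$, so $\trdeg\I=1$ on $[-p,0]$. By L\"uroth's theorem $\I=\C(W)$. This field is invariant under the shift in $m$, and $W$ depends on its last variable. Hence the translates of $W$ satisfy (I).

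\emph{Step 2: bounds in a strip.} By (I), any segment of row $m$ has transcendence degree at most $p$ over the field generated by all the $W_{j,m}$. By periodicity this degree is maximal for all sufficiently long segments. So, for some $w$, each $u_{n,m}$ is algebraic over $u_{n-w,m},\dots,u_{n-1,m}$ and the $W_{j,m}$ with $|j-n|\le w$. Up to translation only finitely many such relations occur.

Along any curve $\hgt(W_{j,m})$ does not depend on $m$. Along the corner curve it is bounded, as we see on row $1$. Since the columns $n\le0$ are constant for $m\ge1$, induction on $n$ and \eqref{eq:height} give
\begin{equation}\label{eq:strip}
\sup_m d_{n,m}<\infty\qquad\text{for each }n.
\end{equation}

\emph{Step 3: property {\rm(T)}.} In case (b), vary one $y_j$, $j\ge1$, and keep the rest of row $0$ and column $0$ constant. The argument of Step 2 with the directions exchanged gives (T).

In case (a), let $r(j)$ be the transcendence degree of the whole row $j$ over the whole row $0$. It is non-decreasing, $r(1)=1$, and $r(j)\le\min(j,p)$. So there is an $s\ge1$ with $r(s)=r(s+1)=s$. The equality $r(s+1)=s$ says that $\F$ has transcendence degree one over the field of all rows other than $1,\dots,s$. Taking these rows as constants defines a curve.

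Along this curve $\hgt(u_{n,1})=\hgt(y_1)$ for all $n$, since row $0$ is constant. The equality $r(s)=s$, shifted up by one, says that each $u_{n,j}$ with $1\le j\le s$ is algebraic over rows $1$ and $s+1$. The relations for different $n$ are translates of each other. Therefore all heights are bounded. Moreover $y_1$ is not constant, since otherwise every value would be constant. Lemma~\ref{lem:interp} now gives (T).

\emph{Step 4: a uniform bound.} Let $\R_m$ now denote the field of all $u_{n,m}$ with $n\ge1$. By (I) we have $r(m,m')\le p$. By monotonicity and periodicity, $r(m,m')$ takes its maximal value whenever $m'-m\ge M$, for some $M$. For $m\le M$ the degrees $d_{n,m}$ are bounded by (T), applied from column $1$.

Let $m>M$ and $b=m-M$. Row $m$ has the same transcendence degree over $\R_0$ as over $\R_0\R_b$. Hence the regular extensions $\R_0\R_m$ and $\R_0\R_b$ of $\R_0$ are linearly disjoint. This lets us construct a new curve which has the same row $m$ as the corner curve, but a constant row $b$. We keep the embedding of $\R_0\R_m$, and send $\R_0\R_b$ to an independent copy of itself over $\R_0$ inside an enlarged field of constants. Among $u_{1,b+1},\dots,u_{1,m}$ we choose a transcendence basis over $\R_b\R_m$ and send it to new constants. After a finite extension we obtain an embedding of the field of rows $b,\dots,m$.

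Along the new curve, each of $u_{1,b+1},\dots,u_{1,m}$ is algebraic over the constants and finitely many of the $u_{n,m}$. Up to vertical translation only finitely many relations occur. By \eqref{eq:height} and \eqref{eq:strip} these column values have heights bounded independently of $m$. Property (T) for height $M$ then bounds $\hgt(u_{n,m})=d_{n,m}$ independently of $n$ and $m$.
\end{proof}

\section{Generalized symmetries}\label{sec:symm}

One implication of Theorem~\ref{thm:B} follows from Theorem~\ref{thm:A}. We prove the other by contradiction. After a symmetry of the lattice, we assume throughout this section and the next that
\begin{equation}\label{eq:hyp}
\text{$Q$ is autonomous, its bottom edge is free, $d_k=O(k)$, and there is no first integral.}
\end{equation}
We write $T$ and $S$ for the shifts in $n$ and $m$.

The vector fields used below are of the kind that generate Habibullin's characteristic algebras \cite{Ha}. The idea that infinite families of symmetries or of adjoint solutions reveal a linear structure goes back to \cite{KB,ABW}; for lattice equations see \cite{LS}.

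By \eqref{eq:dk}, the average of $\ell_{n,m}$ over $N\le n,m<2N$ is bounded. So there are $n_i,m_i\to\infty$ with $\ell_{n_i,m_i}$ bounded. By Lemma~\ref{lem:rigid} the same bound holds for $\ell_{n_i,m}$ with $m\le m_i$. Passing to a diagonal subsequence, we may assume that $\ell_{n_i,m}$ converges for each $m$. The limits are bounded and non-decreasing in $m$. Thus there is an $m_0\ge1$ such that, for every $M\ge m_0$,
\begin{equation}\label{eq:flat}
\ell_{n_i,m_0}=\ell_{n_i,m_0+1}=\dots=\ell_{n_i,M}\qquad\text{for all large }i.
\end{equation}
Put $\NN=\{n_i-1\}$. Applying Lemma~\ref{lem:interp} to the corner curve, starting from column $1$, we find that transports of fixed height and length $N\in\NN$ have bounded degree.

A \emph{column symmetry} is a derivation $\zeta$ of $\F$ which kills all sufficiently low rows and satisfies $\zeta(u_{n,m})\in\C(u_{n,j}:j\le m)$. Its components solve the linearized equation, so it is a non-autonomous generalized symmetry. On its lowest non-zero row the components solve a homogeneous first order recurrence in $n$. If two column symmetries start on the same row, the ratio of their components there is independent of $n$, hence constant by Corollary~\ref{cor:far}. We refer to this as \emph{uniqueness of the leading term}.

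\begin{Proposition}\label{prop:symm}
Under \eqref{eq:hyp} there are commuting column symmetries $\zeta_j=S^j\zeta_0S^{-j}$, $j\in\Z$, and an integer $\kappa\ge1$, such that $\zeta_j$ starts on row $j$ and its components involve only rows $\ge j-\kappa$. Moreover
\begin{equation}\label{eq:alpha}
T\zeta_jT^{-1}=\sum_{i\ge0}\alpha_i\zeta_{j+i},\qquad \alpha_i\in\C,\quad\alpha_0\ne0.
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: truncated symmetries.} Consider the half-strip $n\le0$, $1\le m\le M$. Let $\mathfrak s_M$ be the Lie algebra of derivations of its field that kill row $1$ and satisfy $\zeta(u_{n,m})\in\C(u_{n,1},\dots,u_{n,m})$. By uniqueness of the leading term, the truncation $\mathfrak s_{M+1}\to\mathfrak s_M$ has kernel of dimension at most one. In particular $\mathfrak s_M$ is finite-dimensional.

An element of $\mathfrak s_M$ is determined by its components on any one column. So $\zeta\mapsto T\zeta T^{-1}$ is injective on $\mathfrak s_M$, hence bijective. Consequently each element extends, with the same properties, to all columns $n\in\Z$. We extend it by zero to the rows $m\le0$.

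We shall show that the centre of $\mathfrak s_M$ has dimension at least $M-C$, with $C$ independent of $M$.

\emph{Step 2: construction.} Let $M\ge m_0$ and work in the field of rows $0,\dots,M$. Choose $N\in\NN$ so large that columns $0$ and $N$ are independent. A derivation
\[
\delta=\sum_{0<i<N}c_i\,\partial_{x_i},\qquad c_i\in\C(x_0,\dots,x_N),
\]
of row $0$ has an extension $\delta^L$ killing column $0$ and an extension $\delta^R$ killing column $N$. Put $\zeta=\delta^L-\delta^R$. By independence of the two columns, the vectors $(\zeta u_{0,m})_{m=1}^M$ have rank $M$ as $\delta$ varies.

We keep only those $\delta$ which kill the coefficients of the transport of height $m_0$ and length $N$. The number of these coefficients is bounded by a constant $C$, independent of $M$ and $N$. So the remaining $\zeta$ still have rank at least $M-C$. They kill rows $0,\dots,m_0$.

\emph{Step 3: $\zeta$ commutes with corner derivations.} For $a<0$ let $X_a$ be the derivative along the corner curve at $(a,0)$. It commutes with $\delta^L$, because the $c_i$ do not depend on $x_a$. We claim that it commutes with $\delta^R$ as well. On rows $0,\dots,m_0$ this is true because there $\delta^R=\delta^L$.

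Choose $n=a+n_i\ge N$ such that \eqref{eq:flat} holds. The derivation $\delta^R$ kills $x_a$ and the columns $n$ and $n+1$. Hence it kills all $X_a^ju_{n,m}$ and $X_a^ju_{n+1,m}$ with $m\le m_0$. A derivation that kills a field kills everything algebraic over it. So Lemma~\ref{lem:rigid} extends this statement to all $m\le M$. Thus $[X_a,\delta^R]$ kills column $n$ and row $0$, which generate the field. This proves the claim, and therefore $[X_a,\zeta]=0$.

\emph{Step 4: $\zeta$ gives central elements.} Let $n\le0$ and $m\ge1$. A priori $\zeta(u_{n,m})$ is a function of $u_{n,1},\dots,u_{n,m}$ and $x_n,\dots,x_N$. For $n\le a<0$ the derivation $X_a$ kills $u_{n,m}$, so it also kills $\zeta(u_{n,m})$. In these coordinates $X_a$ equals $\partial_{x_a}$ plus a combination of the $\partial_{x_i}$ with $i<a$. Hence $\zeta(u_{n,m})$ does not depend on $x_n,\dots,x_{-1}$.

The variables $x_0,\dots,x_N$ are independent of the half-strip. Giving them very general complex values, we obtain at least $M-C$ independent elements of $\mathfrak s_M$.

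Let $\zeta'\in\mathfrak s_M$. In the coordinates formed by row $0$ and column $0$, the derivation $\zeta'$ involves only $y_1,\dots,y_M$, while $\delta^L$ involves only the $x_i$. So they commute. Using column $N$ instead, we see that $\zeta'$ commutes with $\delta^R$. Therefore the elements just constructed are central.

\emph{Step 5: the limit.} Let $\mathfrak s_\infty=\varprojlim\mathfrak s_M$, and let $\mathfrak z_M$ be the centralizer in $\mathfrak s_M$ of the image of $\mathfrak s_\infty$. We have $\dim\mathfrak z_M\ge M-C$, and each truncation lowers the dimension by at most one. So $\mathfrak z_M$ has non-zero image in $\mathfrak z_{C+1}$ for all large $M$. Since the spaces are finite-dimensional, $\varprojlim\mathfrak z_M\ne0$.

A non-zero element of this limit is a column symmetry that involves only rows $\ge1$. It commutes with its upward shifts, because they lie in $\mathfrak s_\infty$. Its shifts are the required $\zeta_j$. Formula \eqref{eq:alpha} follows from uniqueness of the leading term, applied row by row.
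\end{proof}

\section{The adjoint equation}\label{sec:adjoint}

We now expand the Green function of the linearized equation in the symmetries $\zeta_j$. Below, $(x,x',y,y')=(u_{0,0},u_{1,0},u_{0,1},u_{1,1})$, and $\alpha=\sum_i\alpha_i\eps^i\in\C[[\eps]]$.

Put $G_{n,m}=-X(u_{n,m})/Q_x$ for $n,m\ge1$, and $G_{n,m}=0$ otherwise. Applied to $G$, the linearized operator gives $1$ on the cell $(0,0)$ and $0$ on all other cells. There are unique $\lambda_i\in\F$ such that
\begin{equation}\label{eq:green}
G_{n,m}=\sum_{i\ge0}\lambda_i\,\zeta_{i+1}(u_{n,m})\qquad(n\ge1).
\end{equation}
Indeed, the system for $n=1$ is triangular, and both sides propagate to the right by the linearized equation. Put $\lambda=\sum_i\lambda_i\eps^i$. By \eqref{eq:alpha}, the translate $G^{a,b}$ of $G$ with source on the cell $(a,b)$ corresponds in the same way to $\alpha^a\eps^bT^aS^b\lambda$.

The combination
\[
Q_{y'}G^{0,0}+T(Q_y)G^{1,0}+S(Q_{x'})G^{0,1}+TS(Q_x)G^{1,1}
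\]
is the indicator function of the vertex $(1,1)$. This is because both functions are supported in a quadrant and have the same image under the linearized operator. In particular the combination vanishes for $n\ge2$, which gives the adjoint equation
\begin{equation}\label{eq:adj}
Q_{y'}\lambda+\alpha\,T(Q_y\lambda)+\eps S\big[Q_{x'}\lambda+\alpha\,T(Q_x\lambda)\big]=0.
\end{equation}

\begin{Lemma}\label{lem:finite}
The coefficients $\lambda_i$ span a finite-dimensional space over $\C$, and $\alpha$ is not constant.
\end{Lemma}

\begin{proof}
By \eqref{eq:green} with $n=1$, each $\lambda_i$ is a function of $u_{0,0}$ and of the $u_{1,m}$ with $m\ge1-\kappa$. For $l>\kappa$, the components of $\zeta_l$ on column $0$ do not depend on $t$, so $\zeta_l$ commutes with $X$. It also kills $Q_x$ and commutes with all the $\zeta_j$. Taking its commutator with \eqref{eq:green} on column $1$, we get $\zeta_l(\lambda_i)=0$. Hence $\lambda_i$ does not depend on any $u_{1,l}$ with $l>\kappa$. So all the $\lambda_i$ lie in the field of one rectangle, $R=[0,1]\times[1-\kappa,\kappa]$.

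Let $\F_0$ be the field of a much larger rectangle, and let $\mathcal D$ be the ring of differential operators with coefficients in $\F_0$. For $f\in\F_0[[\eps]]$, let $\Ch(f)$ be the characteristic variety of the module $\mathcal Df$. It consists of the covectors, over the algebraic closure of $\F_0$, that annul the principal symbols of all operators killing $f$.

The characteristic variety of a module is the union of those of a submodule and of the quotient \cite[Appendix~D]{HTT}. Hence $\Ch(f+g)\subset\Ch(f)\cup\Ch(g)$. Multiplication by a non-zero element of $\F_0$ or of $\C[[\eps]]$ does not change $\Ch$. So \eqref{eq:adj} gives
\[
\Ch(\lambda)\subset\Ch(T\lambda)\cup\Ch(S\lambda)\cup\Ch(TS\lambda).
\]
Iterating, we find that any $\omega\in\Ch(\lambda)$ lies in some $\Ch(T^aS^b\lambda)$ with $a,b\ge0$ and $a+b$ large enough for Corollary~\ref{cor:far}.

Every vector field killing the field of $R+(a,b)$ kills $T^aS^b\lambda$. Thus $\omega$ is a combination of the differentials of the values in $R$, and also of those in $R+(a,b)$. By the corollary, $\omega=0$. Therefore $\mathcal D\lambda$ is finite-dimensional over $\F_0$. The $\lambda_i$ then satisfy a linear differential system of finite type, so their span over $\C$ is finite-dimensional.

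Suppose $\alpha$ were constant. Then the series $\alpha^aT^a\lambda$, $a<0$, would span a finite-dimensional space over $\F$, and so would the restrictions of the $X_a$ to $y_1,y_2,\dots$. But $X_{-N},\dots,X_{-1}$ span all variations of $x_{-N},\dots,x_{-1}$ with the $u_{-N,m}$, $m\ge1$, fixed. Since distant columns are independent, these variations have rank $M$ on $y_1,\dots,y_M$ for large $N$. As $M$ is arbitrary, this is a contradiction.
\end{proof}

It follows that there is no relation of the form
\begin{equation}\label{eq:clock}
A=\alpha\,g\,TA,\qquad 0\ne A\in\F[[\eps]],\quad g\in\F.
\end{equation}
Indeed, take the logarithmic derivative with respect to $\eps$ and compare coefficients. We obtain an element $J\in\F$ such that $J-TJ$ is a non-zero constant, which contradicts Corollary~\ref{cor:far}.

\begin{Lemma}\label{lem:cell}
All the $\lambda_i$ lie in the field of the cell $(0,0)$.
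\end{Lemma}

\begin{proof}
Let $[0,1]\times[-r',r]$, with $r\ge1$ and $r'\ge0$, be a minimal rectangle whose field contains them. Equation \eqref{eq:adj} lives on $[0,2]\times[-r',r+1]$.

Suppose $r\ge2$. Let $\partial$ be the derivation that kills the rows $\le r$ and has $\partial u_{1,r+1}=1$. It kills all the derivatives of $Q$ that appear in \eqref{eq:adj}, as well as $\lambda$ and $T\lambda$. Put $A=\partial(S\lambda)$, which is non-zero by minimality. Since $\partial(TS\lambda)=(\partial u_{2,r+1})\,TA$, applying $\partial$ to \eqref{eq:adj} gives a relation \eqref{eq:clock}.

If $r'\ge1$, we use a non-zero derivation that kills the rows $>-r'$. It gives \eqref{eq:clock} with $A=\partial\lambda$. Hence $r=1$ and $r'=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
By \eqref{eq:green}, $Q_{y'}\lambda_0=1/\zeta_1(u_{1,1})$. This element lies both in the field of the cell and in that of column $1$, so it is a non-zero function $\eta(x',y')$. Setting $\eps=0$ in \eqref{eq:adj} gives $Q_y\lambda_0=-c\,\eta(x,y)$, where $c=1/\alpha_0$. Hence, for fixed $x$ and $x'$,
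\begin{equation}\label{eq:eta}
\eta(x',y')\,dy'=c\,\eta(x,y)\,dy .
\end{equation}
If the form $\eta(x,y)\,dy$ had a finite stabilizer in $PGL_2$, then $u_{N,1}$ would be algebraic over $x_0$, $u_{0,1}$ and $x_N$ for every $N$. This contradicts Corollary~\ref{cor:far}. So the stabilizer contains a multiplicative or an additive one-parameter group. Accordingly, the form has no zeros, and it has either two simple poles or one double pole.

\emph{Case 1: two simple poles.} Treat the rows $\le0$ as constants, and let $\theta_1,\theta_2,\dots$ be the one-forms dual to $\zeta_1,\zeta_2,\dots$. They are closed, because the $\zeta_j$ commute. Each $\theta_j$ is a rational form in $y_1,\dots,y_j$ over the algebraic closure $K_0$ of $\C(u_{0,1-\kappa},\dots,u_{0,0})$. Hence
\[
\theta_j=dF_j+\sum_lc_{jl}\,d\log P_{jl},\qquad c_{jl}\in K_0,
\]
with rational $F_j$ and $P_{jl}$. The form $\theta_1$ is a constant multiple of $\eta(x_0,y_1)\,dy_1$. By \eqref{eq:alpha}, the series $\theta=\sum_j\theta_j\eps^{j-1}$ satisfies $T^N\theta=\alpha^{-N}\theta$.

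Restrict this identity to the curve on which $y_1$ varies while row $0$ and the other $y_m$ are constant. Take residues at a pole of $\theta_1$. Let $\rho\in K_0[[\eps]]$ be the residue of $\theta$, so that $\rho(0)\ne0$. Extending $T$ to the algebraic closure of $\F$, we find that the coefficient of $\eps^{j-1}$ in $\alpha^{-N}\rho$ equals
\[
\sum_le_{jl}\,T^N(c_{jl}),\qquad e_{jl}=\operatorname{ord}T^NP_{jl}\in\Z .
\]
For large $N$ this element lies in $K_0\cap T^NK_0=\C$, so it equals $\sum_le_{jl}c_{jl}$. For $N\in\NN$ the integers $e_{jl}$ are bounded, since the transports have bounded degree.

Therefore $\alpha^{-N}\rho$ takes finitely many values modulo $\eps^j$ as $N$ runs through the infinite set $\NN$. So some positive power of $\alpha$ is $1$ modulo $\eps^j$, and $\alpha$ is constant modulo $\eps^j$. This holds for every $j$, contrary to Lemma~\ref{lem:finite}.

\emph{Case 2: one double pole.} The pole $y=\phi(x)$ is rational in $x$. We have $\eta=\partial_y\Psi$, where $\Psi=a(x)/(y-\phi(x))$, or $\Psi=a(x)y$ if $\phi=\infty$. Integrating \eqref{eq:eta}, we can write the equation as
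\begin{equation}\label{eq:Psi}
\Psi(x',y')-c\,\Psi(x,y)=f(x,x').
\end{equation}
Comparing the gradient of this relation with that of $Q$ gives
\begin{equation}\label{eq:F0}
Q_{x'}\lambda_0=\partial_{x'}\Psi(x',y')-\partial_{x'}f(x,x').
\end{equation}

On the field of rows $0$ and $1$, consider the order of vanishing at $y'=\phi(x')$. This valuation is invariant under $T$, because $L(x,x')$ maps $\phi(x)$ to $\phi(x')$. Its residue field is the field of row $0$.

Put $F=Q_{x'}\lambda$ and $q=Q_x/Q_{x'}$. By Lemma~\ref{lem:cell} and by \eqref{eq:adj} shifted down, $F+\alpha T(qF)$ involves only rows $-1$ and $0$. So it has no pole at our valuation. Suppose that some coefficient of $F$ has a pole. By Lemma~\ref{lem:finite} there is a largest pole order. Let $A\ne0$ be the series formed by the Laurent coefficients of that order. Cancellation with $\alpha T(qF)$ gives a relation \eqref{eq:clock} for $A$, which is impossible.

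So $F$ has no pole. By \eqref{eq:F0}, $a$ and $\phi$ are then constant. In the coordinates $z=\Psi(y)$ and $z'=\Psi(y')$, equation \eqref{eq:Psi} shows that
\[
Q=B_1(x,x')(z'-cz)-B_2(x,x'),
\]
with bilinear $B_1$ and $B_2$. Two bilinear forms always have a common zero on $\PP^1\times\PP^1$. This zero is a base pair of the bottom edge, contrary to \eqref{eq:hyp}.

Both cases are impossible, so the equation has a first integral.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that the link between linear growth and first integrals, seen in \cite{GS} for the non-autonomous Hietarinta equation, is a general one. For autonomous equations a single first integral bounds all corner degrees. Outside the class $H^6$ it is the only possible cause of linear growth. In particular, linear growth then implies linearizability, in the sense that a local substitution leads to a linear equation. Such equations have two opposite free edges, so the proof needs linear growth in only one principal direction, and growth in the other three follows.

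The converse is not proved here for periodic equations, nor for equations with base pairs on all four edges. In the latter class the statement has to change. For example, the linear equation $y'=ay+bx'+cx$ with $abc\ne0$ and $c\ne-ab$ has linear growth and no first integral. Its transport acts by a single Jordan block, for which the variation of a base value is a cyclic vector, so distant columns are independent; the same holds for rows. The autonomous Hietarinta equation also belongs to this class. It would be interesting to know whether every autonomous quad-equation with linear growth and no first integral is M\"obius equivalent to a linear equation or to an equation of Hietarinta type \cite{RJGT}.

\end{document}
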